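\documentclass{amsart}

\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\V{{\mathbb V}}
\def\Gm{{\mathbb G_m}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\def\K{{\mathcal K}}
\def\U{{\mathcal U}}
\def\Mbar{{\overline{\mathcal M}}}
\def\e{{\mathfrak e}}
\def\f{{\mathfrak f}}
\def\h{{\mathfrak h}}
\def\k{{\mathfrak k}}
\def\n{{\mathfrak n}}
\def\r{{\mathfrak r}}
\def\u{{\mathfrak u}}
\def\aa{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\ee{{\mathbf e}}
\def\br{{\mathbf r}}
\def\bw{{\mathbf w}}
\def\zz{{\mathbf z}}
\def\ssigma{{\boldsymbol\sigma}}
\def\sr{{\mathsf r}}
\def\MTM{{\mathsf{MTM}}}
\def\MEM{{\mathsf{MEM}}}
\def\SL{{\mathrm{SL}}}
\def\GL{{\mathrm{GL}}}
\def\DR{{\mathrm{DR}}}
\def\geom{{\mathrm{geom}}}
\def\tp{{\mathrm{top}}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}
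\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hw}{hw}
\renewcommand\Re{\operatorname{Re}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Direct Proof that Pollack's Relations are Motivic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

A basic problem about a tannakian category of mixed motives is to present the Lie
algebra of the prounipotent radical of its fundamental group. For the category
$\MTM$ of mixed Tate motives over $\Z$, this Lie algebra is free. For the category
$\MEM_1$ of universal mixed elliptic motives, introduced by Hain and Matsumoto
\cite{hm}, the corresponding Lie algebra $\u$ is not. It carries an action of
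$\SL_2$ and has a geometric generator $\ee_{2k}$ and an arithmetic generator
$\zz_{2k-1}$ for each $k\ge2$. The main theorem of \cite{hm} (Theorem~25.1 there)
produces two families of relations and gives their quadratic terms:
\begin{description}
\item[geometric relations] one for each cusp form of $\SL_2(\Z)$ and each $d\ge2$,
with coefficients taken from the period polynomial;
\item[arithmetic relations] one for each bracket $[\zz_{2m-1},\ee_{2n+2}]$, with
coefficients involving a quotient of Bernoulli numbers.
\end{description}

We prove this theorem (Theorem~\ref{thm:main} below) from the definition of
$\MEM_1$. There are three steps. First, a local computation puts the connection of
every object in a canonical form $\nabla_0-\Omega$. Second, comparing complex
conjugation on an object with complex conjugation on its weight graded quotients
gives an $\SL_2(\Z)$-equivariant function $X$ on the upper half plane, with values
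in $\u_\C$, that satisfies
$$
\partial X=\Omega+\tfrac12[\Omega,X]+\cdots .
$$
Third, by Stokes' theorem, the right hand side is orthogonal to cusp forms. To
first order, this says that only Eisenstein series occur in $\Omega$, and yields the
generators. To second order, after one unfolding, it is the geometric relation. The
arithmetic relations come from the value $X(i)$ and the fact that the residue of the
connection is a morphism of mixed Tate motives.

Apart from definitions, and the tannakian property of $\MEM_1$ that is needed to
speak of $\u$ at all, nothing is taken from \cite{hm}. The other inputs are the
standard facts about modular forms, $\MTM$ and the universal elliptic curve stated in
Sections~\ref{sec:notation} and~\ref{sec:H}. We do not use relative completion or
its mixed Hodge structure, Deligne cohomology, periods of double Eisenstein
integrals, Haberland's formula, the elliptic KZB connection, or Pollack's theorem.

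\subsection{History}

Pollack \cite{pollack} discovered the quadratic terms of the relations in an algebra
of derivations. The proof in \cite{hm} compares his result with cup products in
Deligne cohomology. Those were computed by Hain \cite{hain:db} from the Hodge theory
of the relative completion of $\SL_2(\Z)$ \cite{hain:modular} and from Brown's
Rankin--Selberg calculation of periods of double Eisenstein integrals
\cite{brown:mmv}. A second proof, in \cite{brown:mmv}, combines the same periods
with a study of the automorphisms of the relative completion.

The work closest to ours is Brown's \cite[\S12.3]{brown:II}; see also
\cite{brown:I}. For the derivation algebra, he constructs an equivariant function
like our $\exp X$ and interprets Pollack's relations as orthogonality to cusp forms,
a property he credits Levin with suggesting. The idea of our third step is therefore
theirs. Brown's construction rests on the Hodge theory of completed fundamental
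groups, and his inner products are evaluated by appeal to \cite{brown:mmv}.

We simplify both halves of that argument. The equivariant function is obtained
directly, for all objects of $\MEM_1$, from the canonical form. The canonical form is
found by applying the gauge fixing of Drinfeld and Sokolov \cite{ds} to a familiar
consequence of the Kodaira--Spencer isomorphism (cf.\ \cite{zucker}); in
\cite[\S23]{hm} it appears only after the extension groups have been computed. In the
inner product we unfold the \emph{holomorphic} Eisenstein series, as Rankin did
\cite{rankin}. No real analytic Eisenstein series has to be identified, and the period
polynomial comes out of one beta integral. Our treatment of the arithmetic relations
follows the use of the identity $[N,\ssigma]=0$ in \cite{brown:mmv},
\cite[\S29]{hm} and \cite{zeta}.

\section{Notation and Conventions}
\label{sec:notation}

The lower central series of a Lie algebra $\n$ is $\n=L^1\n\supseteq
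L^2\n\supseteq\cdots$. Subalgebras and ideals of pronilpotent Lie algebras are closed,
and linear maps out of them are continuous. A dot denotes the adjoint action. We often
omit extension of scalars to $\C$.

\subsection{Modular forms}

The facts in this paragraph are classical; see \cite{lang,rankin}. Let $\tau=x+iy$ lie
in the upper half plane $\h$, let $q=e^{2\pi i\tau}$, and let $\cD$ be the usual
fundamental domain of $\SL_2(\Z)$. There are no non-zero modular forms of odd weight
or of weight $2$. In weight $2k\ge4$, the orthogonal complement of the cusp forms is
spanned by
$$
G_{2k}=G_{2k}(\infty)+G_{2k}^0,\qquad
G_{2k}^0=\sum_{\nu\ge1}\sigma_{2k-1}(\nu)q^\nu .
$$
With $\gamma$ running over the cosets of the stabilizer of $\infty$ in $\SL_2(\Z)$,
\begin{equation}
\label{eqn:eis}
G_{2k}(\tau)=G_{2k}(\infty)\sum_\gamma\gamma'(\tau)^k,\qquad
G_{2k}(\infty)=-\frac{B_{2k}}{4k}=\frac{(2k-1)!\,\zeta(2k)}{(2\pi i)^{2k}}.
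\end{equation}
If $R(s)=\int_1^\infty G^0_{2k}(iy)y^{s-1}dy-G_{2k}(\infty)/s$, then Hecke's formula
reads
\begin{equation}
\label{eqn:hecke}
R(s)+(-1)^kR(2k-s)=(2\pi)^{-s}\Gamma(s)\zeta(s)\zeta(s-2k+1).
\end{equation}

The cusp forms of weight $2n+2$ have a basis of normalized Hecke eigenforms
$f=\sum f_\nu q^\nu$. The $f_\nu$ are real. The function $L(f,s)$ is entire, and its
Euler product shows that it has no zeros in $\Re s>n+2$. For $\Re s$ large, the Hecke
relations give Rankin's identity
\begin{equation}
\label{eqn:rankin}
\sum_{\nu\ge1}\frac{f_\nu\,\sigma_j(\nu)}{\nu^s}
=\frac{L(f,s)L(f,s-j)}{\zeta(2s-j-2n-1)}.
\end{equation}
The period polynomial of a cusp form $f$ of weight $2n+2$ is
\begin{equation}
\label{eqn:period}
\begin{split}
\sr_f(\aa,\bb)&=(2\pi i)^{2n+1}\int_0^{i\infty}f(\tau)(\bb-\tau\aa)^{2n}d\tau\\
&=-\sum_{\alpha+\beta=2n}\frac{(2n)!}{\beta!}(2\pi i)^\beta L(f,\alpha+1)\,
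\aa^\alpha\bb^\beta .
\end{split}
\end{equation}
Its parts of even and odd degree in $\aa$ are $\sr_f^+$ and $\sr_f^-$.

\subsection{Mixed Tate motives}

We use the following facts from \cite{dg}. The de~Rham realization of an object $V$
of $\MTM$, with weight filtration $M$, is the direct sum of the subspaces
$F^p\cap M_{2p}$. We say that elements of this subspace have \emph{$M$-weight} $2p$.
The Hodge realization of $\MTM$ is fully faithful. The de~Rham fundamental group is
$\Gm\ltimes\K$, where $\Gm$ defines the grading and the Lie algebra $\k$ of $\K$ is
free pronilpotent on elements $\ssigma_{2k-1}$, $k\ge2$, of $M$-weight $2-4k$.

There is an extension of $\Q(1-2k)$ by $\Q(0)$ with de~Rham basis $v_0,v$, of
$M$-weights $0$ and $4k-2$, and Betti basis
$$
v_0,\qquad (2\pi i)^{1-2k}\big(v-\zeta(2k-1)v_0\big).
$$
We normalize $\ssigma_{2k-1}$ by $\ssigma_{2k-1}v=v_0$. That is, as in \cite{hm}, it
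is dual to the motivic zeta value.

The space $V_\C=V^\DR\otimes\C$ has two antilinear involutions. The first,
$\iota_\infty$, fixes $V^B$. The second, $\iota_0$, multiplies the elements of
$V^\DR$ of $M$-weight $2p$ by $(-1)^p$. Both are natural and compatible with tensor
products, and they agree on $\Gr^MV$. So $\iota_\infty\iota_0\in\K(\C)$. In the
extension above, $\iota_\infty\iota_0v=v-2\zeta(2k-1)v_0$. Therefore
\begin{equation}
\label{eqn:sv}
\log(\iota_\infty\iota_0)\equiv-2\sum_{k\ge2}\zeta(2k-1)\,\ssigma_{2k-1}\bmod L^2\k .
\end{equation}

\section{Universal Mixed Elliptic Motives}

\subsection{The local system $\H$}
\label{sec:H}

Let $\H$ be the first cohomology of the universal elliptic curve, and
$(\cH,F,\nabla_0)$ its de~Rham realization over $\Mbar_{1,1/\Q}$. Write $\omega$ for
the sheaf of $1$-forms with a logarithmic pole at the cusp. The Kodaira--Spencer map
$\nabla_0:F^1\cH\to(\cH/F^1)\otimes\omega$ is an isomorphism. The fiber of $\H$ over
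$\partial/\partial q$ is $\Q(0)\oplus\Q(-1)$. It has Betti basis $\aa,\bb$ and de~Rham
basis $\aa$, $\bw=-2\pi i\,\bb$. Set
$$
H=\Q\aa\oplus\Q\bw,\qquad
\ee_0=-\aa\frac{\partial}{\partial\bw}=\frac1{2\pi i}\,\aa\frac{\partial}{\partial\bb}.
$$

The simple $\GL(H)$-modules are the $S^mH(r)=S^mH\otimes\det^{-r}$. This module has
$W$-weight $m-2r$, and its element $\aa^{m-j}\bw^j$ has $M$-weight $2j-2r$. Its
highest weight vector is $\bw^m$. We call $r-m$ its \emph{degree}. By the
Clebsch--Gordan formula, the constituents of a tensor product of modules of degrees
$d$ and $d'$ have degree $\ge d+d'$. A $\GL(H)$-module $P$ is the direct sum of
$\ee_0P$ and its space of highest weight vectors. Denote the projection onto the
latter by $\hw$.

Applying the representation $P$ to $\H$ gives a local system and a filtered bundle
$(\cP,F,\nabla_0)$. Over $\h$ we always trivialize $\cP$ by its flat sections.
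Sections are then functions $\Phi:\h\to P_\C$, and complex conjugation of the local
system is $\iota_0$. The sections that descend to the modular curve are the
\emph{equivariant} ones, $\Phi(\gamma\tau)=\gamma\Phi(\tau)$, where
$\gamma\in\SL_2(\Z)$ acts by $(\aa,-\bb)\mapsto(\aa,-\bb)\gamma$. For $v\in P_\C$, the
function
$$
v(\tau):=q^{-\ee_0}v=\exp(-2\pi i\tau\,\ee_0)\,v
$$
is a section of $\cP$ over the $q$-disk with value $v$ at the cusp. So $\nabla_0$ has
residue $-\ee_0$. The section $\bb(\tau)=\bb-\tau\aa$ spans $F^1\cH$.

\subsection{The category $\MEM_1$}

An object $\V$ of $\MEM_1$ \cite[\S6]{hm} consists of:
\begin{enumerate}
\item an object $V$ of $\MTM$ and a filtration $W$ of $V$ in $\MTM$;
\item a bundle $\cV$ over $\Mbar_{1,1/\Q}$ with filtrations $W$ and $F$, whose fiber
at the cusp is $V^\DR$, and a connection $\nabla:\cV\to\cV\otimes\omega$ with nilpotent
residue $N$ that preserves $W$ and satisfies Griffiths transversality;
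\item an action of $\SL_2(\Z)$ on $(V^B,W)$, and an identification of $(\cV,\nabla)$
with the canonical extension of the resulting local system that induces the comparison
isomorphism of $V$ over $\partial/\partial q$.
\end{enumerate}
Each $\Gr^W_j\V$ is a sum of objects $S^m\H(r)$ with $m-2r=j$, and $M$ is the relative
weight filtration of $N$, so that $NM_j\subseteq M_{j-2}$. There is also an $\ell$-adic
condition, which we shall not use. A morphism is a morphism in $\MTM$ together with a
flat filtered map of bundles that extends its de~Rham realization.

Since $\SL_2(\Z)$ is Zariski dense in $\SL_2$, the sums of the $S^m\H(r)$ form a
category equivalent to that of $\GL(H)$-modules. So the de~Rham fundamental group
$\pi_1(\MEM_1)$ maps to $\GL(H)$. The kernel $\U$ consists of the elements that act
trivially on every $\Gr^WV^\DR$. It is prounipotent, and $\u$ is its Lie algebra. The
functor $\V\mapsto V$ induces an inclusion $\k\to\u$, and the constant objects give a
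retraction $\u\to\k$.

\begin{lemma}
\label{lem:N}
The residue $N$ has $M$-weight $-2$ and commutes with $\k$.
\end{lemma}

\begin{proof}
It lowers $F$ by one and $M$ by two. Up to sign, $2\pi iN$ is the logarithm of the local
monodromy, so it preserves $V^B$. Thus $N:V\to V(-1)$ is a morphism of mixed Hodge
structures, and hence a morphism in $\MTM$.
\end{proof}

\section{A Canonical Form for the Connection}

For a $\GL(H)$-module $P$, let $\cP^\tp\subseteq\cP$ be the sub-bundle spanned by the
$v(\tau)$ with $v$ a highest weight vector. When $P=S^mH(r)$, it is the line
$F^mS^m\cH$. It is defined over $\Q$ and is functorial in $P$. Sections of
$\cP^\tp\otimes\omega$ will be called \emph{top forms}. In this section, ``locally''
refers to the \'etale topology of $\Mbar_{1,1/\Q}$.

\begin{lemma}
\label{lem:ks}
If $P$ has negative $W$-weight, then $\nabla_0$ induces an isomorphism of sheaves
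$F^0\cP\to(F^{-1}\cP/F^{-1}\cP^\tp)\otimes\omega$.
\end{lemma}

\begin{proof}
Take $P=S^mH(r)$, so that $r\ge1$ and $F^0\cP=F^rS^m\cH$. Both sides vanish if $r>m$.
Otherwise the graded pieces of the map are the maps
$\Gr_F^pS^m\cH\to\Gr_F^{p-1}S^m\cH\otimes\omega$ with $r\le p\le m$. These are
isomorphisms because the Kodaira--Spencer map is.
\end{proof}

\begin{proposition}
\label{prop:gauge}
For each $\V$ in $\MEM_1$ there is a unique splitting $\Gr^W\cV\cong\cV$ of $W$ that
preserves $F$ and in which $\nabla=\nabla_0-\Omega$, where $\Omega$ is a top form with
values in $\End\Gr^W\cV$. It is natural in $\V$ and compatible with tensor products.
At the cusp it preserves $M$-weights.
\end{proposition}

\begin{proof}
Choose, locally, any splitting that preserves $F$, and write
$\nabla=\nabla_0-\sum_{j\ge1}\Omega_j$, where $\Omega_j$ has $W$-weight $-j$. By
Griffiths transversality, $\Omega_j$ lies in $F^{-1}$. Suppose that
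$\Omega_1,\dots,\Omega_{j-1}$ are top forms. By Lemma~\ref{lem:ks}, there is a section
$\xi$ of $F^0\End\Gr^W\cV$ of $W$-weight $-j$ such that $\Omega_j-\nabla_0\xi$ is a top
form. Composing the splitting with $1+\xi$ replaces $\Omega_j$ by
$\Omega_j-\nabla_0\xi$ and does not change the earlier terms. So the required splitting
exists locally.

Since $W$ is a filtration in $\MTM$, we may start with a splitting whose value at the
cusp preserves $M$-weights. Each step keeps this property. Indeed, $\Res\Omega_j$ has
$M$-weight $-2$ by Lemma~\ref{lem:N}. Its component in the image of $\ee_0$ is
$-\ee_0\cdot\xi|_{q=0}$, and $\ee_0$ is injective on $F^0$ of a module of negative
$W$-weight. So $\xi|_{q=0}$ has $M$-weight $0$.

Now let $\phi:\V\to\V'$ be a morphism, and choose local splittings of the required kind
for both objects. Then $\nabla_0\phi=\Omega'\phi-\phi\Omega$. Write
$\phi=\sum_{j\ge0}\phi_j$, where $\phi_j\in F^0$ has $W$-weight $-j$. If $j\ge1$ and
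$\phi_1=\dots=\phi_{j-1}=0$, then
$$
\nabla_0\phi_j=\Omega_j'\phi_0-\phi_0\Omega_j .
$$
This is a top form, as $\phi_0=\Gr^W\phi$ comes from a $\GL(H)$-map. So $\phi_j=0$ by
Lemma~\ref{lem:ks}. Hence $\phi=\phi_0$, which is naturality. Applied to the identity,
this shows that the local splittings are unique, so they glue. Uniqueness also gives
compatibility with tensor products, as $\Omega\otimes1+1\otimes\Omega'$ is a top form.
\end{proof}

From now on we identify $\cV$ with $\Gr^W\cV$. At the cusp this gives an isomorphism of
fiber functors $V^\DR\cong\Gr^WV^\DR$, and so a decomposition
$$
\pi_1(\MEM_1)=\GL(H)\ltimes\U .
$$
Thus $\u$ is a product of simple $\GL(H)$-modules, and $\k\to\u$ preserves $M$-weights.

The form $\Omega$ is natural in $\V$, acts as a derivation on tensor products, and
lowers $W$. So, over $\h$, it is an equivariant $1$-form with values in $\u_\C$. As it
is a top form that lies in $F^{-1}$, every $\GL(H)$-map $\lambda:\u\to S^mH(r)$
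satisfies
\begin{equation}
\label{eqn:h}
\lambda\Omega=h(\tau)\,\bb(\tau)^m\,\frac{dq}{q},\qquad
h=0\ \text{ if }\ r-m\ge2,
\end{equation}
where $h$ is a holomorphic modular form of weight $m+2$.

Write $N=-\ee_0+N_+$. Then $N_+=-\Res\Omega$ is a sum of highest weight vectors of
$M$-weight $-2$. By \eqref{eqn:h}, these lie in copies of the $S^{2k-2}H(2k-1)$ with
$k\ge2$. Define $\ee_{2k}\in\u$, of $W$-weight $-2k$, by
\begin{equation}
\label{eqn:N}
N_+=\sum_{k\ge2}\frac{B_{2k}}{4k}\,\ee_{2k}.
\end{equation}
Define $\zz_{2k-1}\in\u$ to be the $\SL(H)$-invariant component of $\ssigma_{2k-1}$. It
has $W$-weight $2-4k$.

\section{Complex Conjugation}

A bar over an element of $\u_\C$ or $\U(\C)$ denotes its conjugate by $\iota_0$. For
example, $\overline{\ee_{2k}(\tau)}=-\ee_{2k}(\bar\tau)$. Say that a function $\Phi$ on
$\h$ is \emph{moderate} if every coordinate of $\Phi$ and of $\partial\Phi/\partial\tau$
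is bounded on $\cD$ by a polynomial in $y$. Let $\Omega^\infty=-N_+(\tau)\,dq/q$ be the
form obtained from $\Omega$ by replacing each modular form by its constant term. Set
$$
I(\tau)=\int_0^\tau\Omega^\infty-\int_\tau^{i\infty}(\Omega-\Omega^\infty).
$$

\begin{proposition}
\label{prop:X}
There is a smooth, moderate, equivariant function $X:\h\to\u_\C$ such that
\begin{equation}
\label{eqn:dX}
\partial X=\frac{\ad X}{e^{\ad X}-1}\,\Omega=\Omega+\tfrac12[\Omega,X]+\cdots
\end{equation}
and
\begin{equation}
\label{eqn:X}
X\equiv I-\bar I-2\sum_{k\ge2}\zeta(2k-1)\,\ssigma_{2k-1}\bmod L^2\u .
\end{equation}
\end{proposition}

\begin{proof}
For $v\in V_\C$, let $J(\tau)v$ be the $\nabla$-flat section over $\h$ that corresponds
to $v$. By the definition of the fiber over $\partial/\partial q$,
$$
J(\tau)=q^{-\ee_0}\,Q(q)\,q^{-N},
$$
where $Q$ is holomorphic on the $q$-disk and $Q(0)=1$. The operator $J(\tau)$ is natural,
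compatible with tensor products, and trivial on $\Gr^W$. So it lies in $\U(\C)$. It
satisfies $dJ=\Omega J$. Set
$$
g=(J\iota_\infty J^{-1})\,\iota_0=J\,(\iota_\infty\iota_0)\,\bar J^{-1}\in\U(\C),
\qquad X=\log g .
$$
Here $J\iota_\infty J^{-1}$ is complex conjugation of the local system of $\V$, and
$\iota_0$ is that of $\Gr^W\V$. Both descend to the modular curve, so $X$ is
equivariant. It is moderate by the formula for $J$. Since $\bar J$ is antiholomorphic,
$(\partial g)g^{-1}=\Omega$. The formula for the derivative of the exponential map turns
this into \eqref{eqn:dX}.

The function $J_\infty=q^{-\ee_0}q^{-N}$ satisfies $dJ_\infty=\Omega^\infty J_\infty$ and
equals $1$ at $\tau=0$, and $JJ_\infty^{-1}\to1$ as $\tau\to i\infty$. So
$\log J\equiv I\bmod L^2\u$, and \eqref{eqn:X} follows from \eqref{eqn:sv}.
\end{proof}

For a polynomial $p(\aa,\bb)\in S^mH_\C$, set $\langle p\rangle_\tau=p(1,\bar\tau)$.
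This is the $\SL_2$-invariant pairing of $p$ with $(\bb-\bar\tau\aa)^m$.

\begin{lemma}[cf.\ \cite{brown:I}]
\label{lem:stokes}
If $\Phi:\h\to S^mH_\C$ is smooth, moderate and equivariant, and $f$ is a cusp form of
weight $m+2$, then
$$
\int_\cD\Big\langle\frac{\partial\Phi}{\partial\tau}\Big\rangle_{\!\tau}\,
\overline{f(\tau)}\,dx\,dy=0 .
$$
\end{lemma}

\begin{proof}
The $1$-form $\langle\Phi(\tau)\rangle_\tau\overline{f(\tau)}\,d\bar\tau$ is
$\SL_2(\Z)$-invariant and decays exponentially at the cusp. Its exterior derivative is a
non-zero multiple of the integrand. Apply Stokes' theorem.
\end{proof}

\section{Generators of $\u$}

\begin{proposition}
\label{prop:gens}
The $\ee_0^j\cdot\ee_{2k}$ and the $\zz_{2k-1}$ generate $\u$, and
$$
\Omega=\sum_{k\ge2}G_{2k}(\tau)\,\ee_{2k}(\tau)\,\frac{dq}{q}.
$$
\end{proposition}

\begin{proof}
Denote the right hand side by $\Omega'$. It has the same residue as $\Omega$, by
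\eqref{eqn:N}. Let $\lambda:\u\to S^mH(r)$ be a $\GL(H)$-map that vanishes on $L^2\u$.
Then $\partial\lambda X=\lambda\Omega$. Since
$\langle\bb(\tau)^m\rangle_\tau=(-2iy)^m$, Lemma~\ref{lem:stokes} says that the form $h$
in \eqref{eqn:h} is orthogonal to all cusp forms. It is therefore determined by its
constant term, so that $\lambda\Omega=\lambda\Omega'$. Hence
$\Omega\equiv\Omega'\bmod L^2\u$.

To prove the first assertion, suppose that $\lambda$ also kills all $\ee_{2k}$ and
$\zz_{2k-1}$. We have to show that $\lambda=0$. We know that $\lambda\Omega=0$. So, by
\eqref{eqn:X}, $\lambda X$ is the constant $-2\sum\zeta(2k-1)\lambda(\ssigma_{2k-1})$.
Being equivariant, this constant is $\SL(H)$-invariant. So are its terms, as they have
distinct $M$-weights. Thus $\lambda(\ssigma_{2k-1})=\lambda(\zz_{2k-1})=0$, and
$\lambda$ kills $\k$.

Consider the representation $S^mH(r)\oplus\Q v$ of $\GL(H)\ltimes\U$ in which $\GL(H)$
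fixes $v$, and $u\in\u$ kills $S^mH(r)$ and takes $v$ to $\lambda(u)$. It corresponds to
an object $\V$ of $\MEM_1$. The vector $v$ is fixed by $\Gm\ltimes\K$, so it defines a
morphism $\Q(0)\to V$ in $\MTM$. It is fixed by $\GL(H)$, so it defines a
$\nabla_0$-flat section of $F^0\cV$ over $\Q$. This section is $\nabla$-flat because
$\Omega v=\lambda\Omega=0$. So $v$ defines a morphism $\Q(0)\to\V$ in $\MEM_1$. It is
therefore fixed by $\U$, which means that $\lambda=0$.

The generators lie in modules of degree $\ge1$, so all constituents of $L^2\u$ have
degree $\ge2$. By \eqref{eqn:h}, $\Omega-\Omega'$ has no component of degree $\ge2$. As
it takes values in $L^2\u$, it vanishes.
\end{proof}

Let $\e$ be the subalgebra of $\u$ generated by the $\ee_0^j\cdot\ee_{2k}$. Expand the
identity $[N,\ssigma_{2k-1}]=0$ of Lemma~\ref{lem:N} and apply $\hw$. This kills the term
$\ee_0\cdot\ssigma_{2k-1}$ and fixes the highest weight vector $[\zz_{2k-1},N_+]$, so
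\begin{equation}
\label{eqn:inertia}
[\zz_{2k-1},N_+]=\hw\,[N_+,\ssigma_{2k-1}-\zz_{2k-1}].
\end{equation}

\begin{lemma}
\label{lem:ideal}
We have $[\u,\e]\subseteq L^2\e$. Consequently, $[\u,[\u,\e]]$ and $[L^2\u,\e]$ are
contained in $L^3\e$.
\end{lemma}

\begin{proof}
Let $\n$ be the ideal generated by $\e$. The $\zz_{2k-1}$ generate $\u/\n$, so $\SL(H)$
acts trivially on it, and $\ssigma_{2k-1}-\zz_{2k-1}\in\n$. Separating the $W$-weights in
\eqref{eqn:inertia} shows that every $[\zz_{2k-1},\ee_{2l}]$ lies in $L^2\n$. So the
generators of $\u$ kill the images of the $\ee_0^j\cdot\ee_{2l}$ in $\n/L^2\n$. These
images generate $\n/L^2\n$ as a $\u$-module. Hence they span it, and $\u$ acts trivially
on it. That is, $\n=\e$ and $[\u,\e]\subseteq L^2\e$. The second assertion follows from
the Jacobi identity.
\end{proof}

\begin{lemma}
\label{lem:zeta}
For all $k\ge2$, we have
$\ssigma_{2k-1}\equiv\zz_{2k-1}-\frac12\,\ee_0^{2k-2}\cdot\ee_{2k}\bmod L^2\u$.
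\end{lemma}

\begin{proof}
Work modulo $L^2\u$. There $[N,\ssigma_{2k-1}]=0$ says that $\ee_0$ kills
$\ssigma_{2k-1}$. Comparing $M$-weights and using Proposition~\ref{prop:gens}, we get
$$
\ssigma_{2k-1}\equiv\zz_{2k-1}+\kappa_k\,\ee_0^{2k-2}\cdot\ee_{2k},\qquad\kappa_k\in\Q .
$$
If $\ee_{2k}\equiv0$, there is nothing more to prove. Otherwise, let
$\lambda:(\u/L^2\u)_\C\to S^{2k-2}H_\C$ be the $\SL(H)$-map that takes $\ee_{2k}$ to
$\bb^{2k-2}$. Since $\bar\ee_{2k}=-\ee_{2k}$, formula \eqref{eqn:X} gives
$$
\lambda X=2\Re(\lambda I)
-2\kappa_k\,\zeta(2k-1)\frac{(2k-2)!}{(2\pi i)^{2k-2}}\,\aa^{2k-2},
$$
where $\aa$ and $\bb$ are regarded as real. By Proposition~\ref{prop:gens},
$$
\lambda I(i)=2\pi\int_1^\infty G_{2k}^0(iy)(\bb-iy\aa)^{2k-2}dy
-2\pi G_{2k}(\infty)\int_0^1(\bb-iy\aa)^{2k-2}dy .
$$
The coefficients of $\bb^{2k-2}$ and $\aa^{2k-2}$ here are $2\pi R(1)$ and
$2\pi(-1)^{k-1}R(2k-1)$. The map $\tau\mapsto-1/\tau$ fixes $i$ and exchanges these two
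monomials, so they have equal coefficients in $\lambda X(i)$. This says that
$$
\kappa_k\,(2\pi)^{1-2k}(2k-2)!\,\zeta(2k-1)=R(2k-1)+(-1)^kR(1).
$$
Comparing with \eqref{eqn:hecke} at $s=2k-1$, we find that $\kappa_k=\zeta(0)=-1/2$.
\end{proof}

\begin{remark}
Our generators are those of \cite[\S20]{hm}. Indeed, by Proposition~\ref{prop:gens},
$\ee_{2k}$ spans its bigraded piece of $\u$ and is dual to $G_{2k}$.\footnote{This
duality involves a choice of sign, on which the sign of the arithmetic relations depends.
Ours is fixed by \eqref{eqn:N}. It agrees with the formulas for the monodromy
representation and for $N$ in \cite[\S\S22,\,27]{hm}.} In \cite{hm}, $\zz_{2k-1}$ may be
any homogeneous $\SL(H)$-invariant lift of the class of $\ssigma_{2k-1}$ in $\k/L^2\k$.
Ours is such a lift, as $\u\to\k$ is $\SL(H)$-invariant. By Proposition~\ref{prop:gens},
two lifts differ by an element of $L^2\u$. So, by Lemma~\ref{lem:ideal}, the choice does
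not affect Theorem~\ref{thm:main}. Nor does the choice of the Levi subgroup $\GL(H)$, as
any two are conjugate under $\U$.
\end{remark}

\section{Pollack's Elements}

Let $\f$ be the free Lie algebra on the symbols $\ee_0^j\cdot\ee_{2k}$ and $\zz_{2k-1}$,
where $k\ge2$ and $0\le j\le2k-2$. Let $\f^\geom$ be the subalgebra generated by the
$\ee_0^j\cdot\ee_{2k}$. Both are $\GL(H)$-modules. The ideals of relations are
$$
\r=\ker\{\f\to\u\}\quad\text{and}\quad\r^\geom=\r\cap\f^\geom .
$$
Each bigraded piece of $L^3\f^\geom$ maps onto the corresponding piece of $L^3\e$.

Suppose that $a,b\ge1$ and $d\ge2$. Set
\begin{equation}
\label{eqn:indices}
\delta=d-2,\qquad\alpha=2a-\delta,\qquad\beta=2b-\delta,\qquad n=a+b-\delta,
\end{equation}
so that $\alpha+\beta=2n$. When $\alpha,\beta\ge0$, define, as in \cite[\S24]{hm},
$$
\bw^d_{a,b}=\frac14\sum_{j+l=\delta}(-1)^j\binom\delta j(2a-j)!\,(2b-l)!\,
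[\ee_0^j\cdot\ee_{2a+2},\ee_0^l\cdot\ee_{2b+2}].
$$
As there is no generator $\ee_2$, we set $\bw^2_{a,b}=0$ when $a$ or $b$ is zero.

\begin{lemma}
\label{lem:w}
We have
$$
\bw^d_{a,b}=\frac{(2n+d-1)!}{4\,(2n+1)!}\;\alpha!\,\beta!\,
\hw\,[\ee_{2a+2},\ee_0^{\delta}\cdot\ee_{2b+2}].
$$
\end{lemma}

\begin{proof}
The raising operator takes $\ee_0^j\cdot\ee_{2a+2}$ to
$j(2a-j+1)\,\ee_0^{j-1}\cdot\ee_{2a+2}$. When it is applied to $\bw^d_{a,b}$, the terms
cancel in pairs. So $\bw^d_{a,b}=\hw\bw^d_{a,b}$. Now use
$\hw[\ee_0\cdot u,v]=-\hw[u,\ee_0\cdot v]$ and the Vandermonde identity
$$
\sum_{j+l=\delta}\binom\delta j(\alpha+l)!\,(\beta+j)!
=\alpha!\,\beta!\,\frac{(\alpha+\beta+\delta+1)!}{(\alpha+\beta+1)!}.\qedhere
$$
\end{proof}

\section{The Relations}

\begin{theorem}[{Hain--Matsumoto \cite[Thm.~25.1]{hm}}]
\label{thm:main}
Let $f$ be a cusp form of $\SL_2(\Z)$ of weight $2n+2$, let $d\ge2$, and let $\epsilon$ be
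the sign of $(-1)^d$. Write\footnote{The ranges of summation are misprinted in the
statement in \cite{hm}. The range here is the one forced by homogeneity.}
$$
\sr_f^\epsilon(\aa,\bb)=\sum_{\substack{a+b=n+d-2\\2a,\,2b\ge d-2}}
c_a\,\aa^{2a-d+2}\bb^{2b-d+2}.
$$
Then there is an element $\br_{f,d}$ of $\r^\geom\otimes\C$, of $M$-weight $-2d$, such that
$$
\br_{f,d}\equiv\sum_ac_a\,\bw^d_{a,b}\bmod L^3\f^\geom .
$$
In addition, for all $m\ge2$ and $n\ge1$, the ideal $\r$ contains an element of
$M$-weight $-4m$ that is congruent modulo $L^3\f^\geom$ to
\begin{multline*}
[\zz_{2m-1},\ee_{2n+2}]
-\frac{(2m-2)!}{(2n+2m)!}\binom{2n+2}{2}\frac{B_{2n+2m}}{B_{2n+2}}\\
\times\sum_{j+l=2m-2}(-1)^j\frac{(2n+j)!}{j!}
[\ee_0^j\cdot\ee_{2m},\ee_0^l\cdot\ee_{2n+2m}].
\end{multline*}
\end{theorem}

Both quadratic expressions are homogeneous for the bigrading. So it suffices to show that
their images in $\u_\C$ lie in $L^3\e$.

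\subsection{Proof of the arithmetic relations}

By \eqref{eqn:inertia} and Lemmas~\ref{lem:ideal} and~\ref{lem:zeta},
$$
[\zz_{2m-1},N_+]\equiv-\tfrac12\hw\,[N_+,\ee_0^{2m-2}\cdot\ee_{2m}]
=\tfrac12\hw\,[\ee_{2m},\ee_0^{2m-2}\cdot N_+]\bmod L^3\e .
$$
The component of $W$-weight $-4m-2n$ gives
$$
\frac{B_{2n+2}}{2n+2}\,[\zz_{2m-1},\ee_{2n+2}]\equiv
\frac12\,\frac{B_{2n+2m}}{2n+2m}\,\hw\,[\ee_{2m},\ee_0^{2m-2}\cdot\ee_{2n+2m}].
$$
Apply Lemma~\ref{lem:w} with $(a,b,d)=(m-1,n+m-1,2m)$, so that $\alpha=0$ and
$\beta=2n$. It shows that the highest weight vector on the right is
$$
\frac{(2n+1)\,(2m-2)!}{(2n+2m-1)!}\sum_{j+l=2m-2}(-1)^j\frac{(2n+j)!}{j!}
[\ee_0^j\cdot\ee_{2m},\ee_0^l\cdot\ee_{2n+2m}].
$$
Substituting this gives the stated relation. \qed

\subsection{Proof of the geometric relations}

By linearity, we may assume that $f$ is a normalized eigenform. The element
$\sum c_a\bw^d_{a,b}$ lies in the isotypic component of $S^{2n}H(2n+d)$. So it suffices to
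show that it is killed by every $\GL(H)$-map
$$
\lambda:\u\to S^{2n}H(2n+d)
$$
that vanishes on $L^3\e$. Fix such a map. We write $\doteq$ for equality up to a non-zero
factor that depends only on $n$ and $d$.

Let $a\ge1$. For reasons of $W$-weight, $\lambda[\ee_{2a+2}(\tau),\ee_{2b+2}(\tau')]$
vanishes unless $b=n+d-2-a$. From now on $b$ has this value, and we use the notation
\eqref{eqn:indices}. By the Clebsch--Gordan formula, an $\SL_2$-map
$S^{2a}H\otimes S^{2b}H\to S^{2n}H$ is a multiple of the $\delta$th transvectant. So there
is a scalar $\mu_a$ such that
\begin{equation}
\label{eqn:mu}
\lambda[\ee_{2a+2}(\tau),\ee_{2b+2}(\tau')]
=\mu_a\,(\tau'-\tau)^\delta(\bb-\tau\aa)^\alpha(\bb-\tau'\aa)^\beta .
\end{equation}
Here $\mu_a$ is taken to be zero unless $b\ge1$ and $\alpha,\beta\ge0$. Put $\tau=0$ and
take the coefficient of $\tau'^{\,\delta}$. Lemma~\ref{lem:w} then gives
$\lambda(\bw^d_{a,b})\doteq\alpha!\,\beta!\,\mu_a\bb^{2n}$. We must therefore prove that
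\begin{equation}
\label{eqn:goal}
\sum_{a\ge1}c_a\,\alpha!\,\beta!\,\mu_a=0 .
\end{equation}

Since $d\ge2$, we have $\lambda\Omega=0$. By \eqref{eqn:dX} and Lemma~\ref{lem:ideal},
$\partial\lambda X=\frac12\lambda[\Omega,X]$. So Lemma~\ref{lem:stokes} and
Proposition~\ref{prop:gens} give
\begin{equation}
\label{eqn:orth}
\sum_{a\ge1}\int_\cD G_{2a+2}\,\varphi_a\,\bar f\,dx\,dy=0,\qquad
\varphi_a(\tau):=\big\langle\lambda[\ee_{2a+2}(\tau),X(\tau)]\big\rangle_\tau .
\end{equation}
The sum is finite, again for reasons of weight. We will show that it is a non-zero
multiple of the sum in \eqref{eqn:goal}.

Each $2$-form in \eqref{eqn:orth} is $\SL_2(\Z)$-invariant, so $y^2\varphi_a\bar f$
transforms with weight $-2a-2$. The function $y^{1-a}|\varphi_a\bar f|$ is therefore
invariant. It decays exponentially at the cusp, and so is bounded. It follows that
$$
Z_a(s)=\int_0^\infty\!\!\int_0^1\varphi_a\,\bar f\,(2y)^s\,dx\,dy
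$$
converges absolutely and is holomorphic when $\Re s>-1$. We may thus unfold the series
\eqref{eqn:eis}. The $a$th term of \eqref{eqn:orth} becomes $G_{2a+2}(\infty)Z_a(0)$.

Only the positive frequencies in the Fourier expansion of $\varphi_a$ in $x$ contribute to
$Z_a$. By Lemma~\ref{lem:ideal}, we may compute $\varphi_a$ using \eqref{eqn:X}. This
expresses it as a sum of three terms. The first comes from the integral of
$\Omega-\Omega^\infty$ in $I$. By \eqref{eqn:mu}, it is
\begin{multline*}
-2\pi i\,\mu_a\int_\tau^{i\infty}G^0_{2b+2}(\tau')\,(\tau'-\tau)^\delta
(\bar\tau-\tau)^\alpha(\bar\tau-\tau')^\beta\,d\tau'\\
\doteq\mu_a\sum_{\nu\ge1}\sigma_{2b+1}(\nu)\,q^\nu
\int_0^\infty t^\delta u^\alpha(u+t)^\beta e^{-2\pi\nu t}\,dt,
\end{multline*}
where $\tau'=\tau+it$ and $u=2y$. The second comes from the conjugate integral in $\bar I$.
The same substitution shows that it has only negative frequencies. The third is a
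polynomial in $x$ and $y$. It is periodic in $x$, because $\varphi_a$ and the other two
terms are, and so it does not depend on $x$.

Thus only the first term contributes. For $\Re s$ large we can integrate term by term:
$$
Z_a(s)\doteq\mu_a\sum_{\nu\ge1}f_\nu\,\sigma_{2b+1}(\nu)
\int_0^\infty\!\!\int_0^\infty t^\delta u^{\alpha+s}(u+t)^\beta
e^{-2\pi\nu(u+t)}\,dt\,du .
$$
In the variables $u+t$ and $u/(u+t)$, the double integral is the product of a gamma
integral and a beta integral. It equals
$$
\frac{\Gamma(2n+d+s)}{(2\pi\nu)^{2n+d+s}}\cdot
\frac{\delta!\,\Gamma(\alpha+1+s)}{\Gamma(2a+2+s)} .
$$
Rankin's identity \eqref{eqn:rankin} now gives
$$
Z_a(s)\doteq\mu_a\,
\frac{\Gamma(2n+d+s)\,\Gamma(\alpha+1+s)}{(2\pi)^s\,\Gamma(2a+2+s)}\cdot
\frac{L(f,2n+d+s)\,L(f,\alpha+1+s)}{\zeta(2a+2+2s)} .
$$
Both sides are holomorphic when $\Re s>-1$, so we may set $s=0$. The denominator
$(2a+1)!\,\zeta(2a+2)$ then cancels against the constant term \eqref{eqn:eis}:
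$$
G_{2a+2}(\infty)Z_a(0)\doteq
L(f,2n+d)\,\frac{\alpha!\,L(f,\alpha+1)}{(2\pi i)^{2a+2}}\,\mu_a
\doteq L(f,2n+d)\;c_a\,\alpha!\,\beta!\,\mu_a .
$$
The last step uses \eqref{eqn:period} and $2a+2=2n+d-\beta$. Since $2n+d>n+2$, the number
$L(f,2n+d)$ is not zero. So \eqref{eqn:orth} implies \eqref{eqn:goal}. This completes the
proof of Theorem~\ref{thm:main}. \qed

\begin{remark}
The theorem asserts the existence of relations. Two complementary results are that the
$\ee_{2k}$ are non-zero, which is deduced in \cite{hm} from the elliptic polylogarithm, and
Pollack's upper bound \cite{pollack} on the quadratic terms of relations. We have neither
used nor reproved them. The argument also says nothing about the conjecture in \cite{hm}
that the relations above generate $\r$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{brown:mmv}
F.~Brown, \emph{Multiple modular values and the relative completion of the fundamental
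group of $\mathcal M_{1,1}$}, arXiv:1407.5167.

\bibitem{brown:I}
F.~Brown, \emph{A class of non-holomorphic modular forms I}, arXiv:1707.01230.

\bibitem{brown:II}
F.~Brown, \emph{A class of non-holomorphic modular forms II: equivariant iterated
Eisenstein integrals}, arXiv:1708.03354.

\bibitem{dg}
P.~Deligne and A.~Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) 38 (2005), 1--56.

\bibitem{zeta}
D.~Dorigoni, M.~Doroudiani, J.~Drewitt, M.~Hidding, A.~Kleinschmidt, O.~Schlotterer,
L.~Schneps and B.~Verbeek, \emph{Canonicalizing zeta generators: genus zero and genus
one}, arXiv:2406.05099.

\bibitem{ds}
V.~Drinfeld and V.~Sokolov, \emph{Lie algebras and equations of Korteweg--de~Vries type},
J.\ Soviet Math.\ 30 (1985), 1975--2036.

\bibitem{hain:modular}
R.~Hain, \emph{The Hodge--de~Rham theory of modular groups}, arXiv:1403.6443.

\bibitem{hain:db}
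R.~Hain, \emph{Deligne--Beilinson cohomology of affine groups}, arXiv:1507.03144.

\bibitem{hm}
R.~Hain and M.~Matsumoto, \emph{Universal mixed elliptic motives}, J.\ Inst.\ Math.\
Jussieu 19 (2020), 663--766; arXiv:1512.03975.

\bibitem{lang}
S.~Lang, \emph{Introduction to Modular Forms}, Springer, 1976.

\bibitem{pollack}
A.~Pollack, \emph{Relations between derivations arising from modular forms},
undergraduate thesis, Duke University, 2009.

\bibitem{rankin}
R.~Rankin, \emph{The scalar product of modular forms}, Proc.\ London Math.\ Soc.\ (3) 2
(1952), 198--217.

\bibitem{zucker}
S.~Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the
Poincar\'e metric}, Ann.\ of Math.\ (2) 109 (1979), 415--476.

\end{thebibliography}

\end{document}
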